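\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\operatorname{id}}

\title{A short proof of the characterization of reversibility\\ for linear cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $V$ be a vector space over a field $\K$ and let $G$ be a group.
A.~Castillo-Ramirez showed that $V^G$ carries a bijective non-reversible
linear cellular automaton exactly when $G$ is not locally finite and
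$\dim_\K V\geq|\K|^{\aleph_0}$. We give a short proof of this theorem that
uses no topology. The necessity of both conditions is read off from one
descending chain of subspaces. Their sufficiency is shown by the rule
$x(g)-\sum_s t_s\,x(gs)$ on power series in non-commuting variables $t_s$.
\end{abstract}

\section{Introduction}

Given a group $G$ and a set $A$, a cellular automaton is a transformation
of $A^G$ that computes the new state of each cell from the states of
finitely many neighbors, using the same rule at every cell. It is called
\emph{reversible} when it has an inverse of the same kind. Bijectivity
suffices for reversibility when $A$ is finite \cite[Chapter~1]{CAG}, when
$G$ is locally finite \cite[Proposition~6.1]{CSC}, and when $A$ is a
finite-dimensional vector space and the automaton is linear
\cite[Theorem~1.1]{CSC}.

It does not suffice in general. A standard counterexample
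\cite[Example~1.10.3]{CAG} is the linear cellular automaton on $\K[[t]]^\Z$
given by
\begin{equation}\label{eq:classical}
  \tau(x)(n)=x(n)-t\,x(n+1).
\end{equation}
This example carries over to any group with an element of infinite order.
T.~Ceccherini-Silberstein and M.~Coornaert asked what happens when there is
no such element \cite[Open Problem~3]{CAG}.

\begin{problem}\label{prob}
Suppose that $G$ is periodic but not locally finite, and that $V$ has
infinite dimension. Must some bijective linear cellular automaton on $V^G$
fail to be reversible?
\end{problem}

J.~Yang settled the analogous questions for non-linear automata
\cite{YangRev} and for the closed image property \cite{YangClosed}.
Problem~\ref{prob} itself was then solved by A.~Castillo-Ramirez, who
obtained the following characterization \cite[Theorem~1.2]{CR}.

\begin{theorem}[Castillo-Ramirez]\label{thm:main}
For every group $G$ and every vector space $V$ over a field $\K$, these two
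conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
  \item some bijective linear cellular automaton $V^G\to V^G$ is not
  reversible;
  \item $G$ is not locally finite and $\dim_\K V\geq|\K|^{\aleph_0}$.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof. Beyond basic linear algebra, it
relies only on the Erd\H{o}s--Kaplansky theorem
\cite[Chapter~IX, Section~5, Theorem~2]{Jacobson}, which is also used in
\cite{CR} and serves to identify the cardinal in (ii):
\begin{equation}\label{eq:EK}
  \dim_\K \K^I=|\K|^{\aleph_0}
  \qquad\text{for every countably infinite set } I.
\end{equation}

In \cite{CR}, the implication (i)$\Rightarrow$(ii) rests on an open mapping
theorem, which is proved by means of complete quotients of linearly
topologized spaces, almost open maps and successive approximation. It is
combined with the linear Curtis--Hedlund--Lyndon theorem, with results on
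restriction to subgroups, and with a separate result for locally finite
groups. We replace all of this by two short lemmas about a chain of spaces
of finite patterns. The first is the Mittag-Leffler argument that
Ceccherini-Silberstein and Coornaert used in finite dimension
\cite[Sections~3--4]{CSC}, where such chains stabilize automatically. The
second shows that below the threshold, surjectivity of the automaton forces
them to stabilize. It adapts the triangular embedding of $\K^\N$ from
\cite[Lemma~3.3]{CR}, but all the sums involved are now finite. The
principle behind it is familiar from Gray's theorem that a tower of
countable abelian groups with vanishing $\varprojlim^1$ satisfies the
Mittag-Leffler condition \cite{Gray}.

For (ii)$\Rightarrow$(i), the proof in \cite{CR} completes an automaton of
Yang \cite{YangClosed}, which encodes in the alphabet a ray of a Cayley graph
obtained from K\"onig's lemma. We use instead the formula
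\eqref{eq:classical} with one non-commuting variable for each generator.
This records all paths at once, so no ray has to be found or encoded.

Section~2 fixes the notation and gives a criterion for reversibility.
Sections~3 and~4 contain the proofs of (i)$\Rightarrow$(ii) and
(ii)$\Rightarrow$(i), respectively.

\section{Cellular automata over groups}

Our terminology is that of \cite{CAG}, and $0\in\N$. The group $G$ acts on
$V^G$ by the shift $(gx)(h)=x(g^{-1}h)$. A \emph{cellular automaton} is a map
$\tau\colon V^G\to V^G$ of the form
\[
  \tau(x)(g)=\mu\bigl((g^{-1}x)|_M\bigr)\qquad(x\in V^G,\ g\in G),
\]
where $M\subseteq G$ is finite and $\mu\colon V^M\to V$ is a map. Thus $\tau$
commutes with the shift, and $\tau(x)(g)$ depends only on $x|_{gM}$. We call
$M$ a \emph{memory set}; any larger finite subset of $G$ is again one. The
automaton is \emph{linear} when $\tau$ is a $\K$-linear map. For
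$X\subseteq V^G$ and $F\subseteq G$, we write $X|_F=\{x|_F:x\in X\}$.

The next criterion is standard; compare \cite[Section~4]{CSC}.

\begin{lemma}\label{lem:criterion}
A bijective linear cellular automaton $\tau\colon V^G\to V^G$ is reversible
if and only if there is a finite set $N\subseteq G$ such that
$\tau(x)|_N=0$ implies $x(1_G)=0$.
\end{lemma}

\begin{proof}
If $N$ is a memory set for $\tau^{-1}$ and $\tau(x)|_N=0$, then
$x(1_G)=\tau^{-1}(0)(1_G)=0$. Conversely, given such a set $N$, linearity
shows that $\tau^{-1}(y)(1_G)=\nu(y|_N)$ for some map $\nu\colon V^N\to V$.
Since $\tau^{-1}$ commutes with the shift,
$\tau^{-1}(y)(g)=\tau^{-1}(g^{-1}y)(1_G)=\nu\bigl((g^{-1}y)|_N\bigr)$.
\end{proof}

\section{The first implication of Theorem~\ref{thm:main}}

Fix a bijective linear cellular automaton $\tau\colon V^G\to V^G$ and a
memory set $M$ with $1_G\in M=M^{-1}$. Let $B_n$ be the set of products of
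$n$ elements of $M$. The finite sets
$\{1_G\}=B_0\subseteq B_1\subseteq\cdots$ exhaust the subgroup
$H=\langle M\rangle$. Put
\[
  X_n=\{x\in V^G:\tau(x)|_{B_n}=0\}.
\]
For each finite $F\subseteq G$, we obtain a chain of subspaces of $V^F$,
\begin{equation}\label{eq:chain}
  X_0|_F\supseteq X_1|_F\supseteq X_2|_F\supseteq\cdots.
\end{equation}
We say that it \emph{stabilizes} if it is eventually constant.

\begin{lemma}\label{lem:stable}
If the chain \eqref{eq:chain} stabilizes for every finite $F\subseteq G$,
then $\tau$ is reversible.
\end{lemma}

\begin{proof}
Let $P_k$ be the eventual value of the chain for $F=B_k$. For large $n$ we
have both $P_k=X_n|_{B_k}$ and $P_{k+1}=X_n|_{B_{k+1}}$, so every element of
$P_k$ extends to an element of $P_{k+1}$. Starting from any $p\in P_0$ and
extending repeatedly, we obtain $x\in V^G$ such that
\[
  x|_{B_0}=p,\qquad x|_{B_k}\in P_k\ \text{ for all }k,
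  \qquad x|_{G\setminus H}=0.
\]
If $g\in B_k$, then $x$ agrees on $B_{k+1}\supseteq gM$ with an element of
$X_k$, so $\tau(x)(g)=0$. If $g\notin H$, then $x$ vanishes on $gM$, and
again $\tau(x)(g)=0$. Hence $\tau(x)=0$, and injectivity gives $p=0$.

Thus $X_n|_{\{1_G\}}=P_0=0$ for large $n$, and Lemma~\ref{lem:criterion}
applies with $N=B_n$.
\end{proof}

\begin{lemma}\label{lem:unstable}
If the chain \eqref{eq:chain} does not stabilize for some finite
$F\subseteq G$, then $H$ is infinite and $\dim_\K V^F\geq|\K|^{\aleph_0}$.
\end{lemma}

\begin{proof}
The set $I=\{n\in\N:X_n|_F\neq X_{n+1}|_F\}$ is infinite. Since
$B_n\neq B_{n+1}$ for every $n\in I$, the group $H$ is infinite.

For each $n\in I$, choose $x_n\in X_n$ with $x_n|_F\notin X_{n+1}|_F$. For
$a\in\K^I$, define $y_a\in V^G$ to be zero outside $H$ and
\[
  y_a(h)=\sum_{n\in I}a_n\,\tau(x_n)(h)\qquad(h\in H).
\]
This sum is finite, because $h\in B_n$ for all large $n$. By \eqref{eq:EK},
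it is enough to show that the linear map
\[
  \K^I\longrightarrow V^F,\qquad a\longmapsto\tau^{-1}(y_a)|_F,
\]
is injective. Let $a\neq0$, and let $r$ be the least index with $a_r\neq0$.
The terms with $n>r$ vanish on $B_{r+1}$, so $y_a$ agrees with
$a_r\tau(x_r)$ on $B_{r+1}$. In other words,
\[
  a_rx_r-\tau^{-1}(y_a)\in X_{r+1}.
\]
As $a_rx_r|_F\notin X_{r+1}|_F$, it follows that $\tau^{-1}(y_a)|_F\neq0$.
\end{proof}

\begin{theorem}\label{thm:necessary}
If $\tau$ is not reversible, then $G$ is not locally finite and
$\dim_\K V\geq|\K|^{\aleph_0}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:stable} and~\ref{lem:unstable}, the finitely generated
subgroup $H$ is infinite, and $|F|\cdot\dim_\K V\geq|\K|^{\aleph_0}$ for some
finite set $F$. In particular $\dim_\K V$ is infinite, so the finite factor
$|F|$ may be dropped.
\end{proof}

\begin{remark}
Theorem~\ref{thm:necessary} conflicts with \cite[Theorem~1.2]{CSC}, which
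asserts that, over a non-periodic group, bijective non-reversible examples
exist in every infinite dimension. The error in that construction was
located in \cite[Remark~3.7]{CR}. It does not affect the argument of
\cite{CSC} that we have adapted.
\end{remark}

\section{The second implication of Theorem~\ref{thm:main}}

Assume now that $G$ is not locally finite, and choose a finite set
$S=S^{-1}\subseteq G$ that generates an infinite subgroup. Let
\[
  W=\K\langle\!\langle t_s:s\in S\rangle\!\rangle
\]
be the algebra of formal power series in non-commuting variables $t_s$. An
element of $W$ is an arbitrary family of scalars indexed by the words
$t_{s_1}\cdots t_{s_n}$, including the empty word $\varepsilon$. The set of
words is countably infinite, so $\dim_\K W=|\K|^{\aleph_0}$ by
\eqref{eq:EK}. For $x\in W^G$, let $x_w(g)$ denote the coefficient of the
word $w$ in $x(g)$.

\begin{theorem}\label{thm:example}
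The linear cellular automaton $\sigma\colon W^G\to W^G$ defined by
\[
  \sigma(x)(g)=x(g)-\sum_{s\in S}t_s\,x(gs)
\]
is bijective and not reversible.
\end{theorem}

\begin{proof}
Comparing coefficients, we see that $\sigma(x)=y$ if and only if
\begin{equation}\label{eq:recursion}
  x_\varepsilon(g)=y_\varepsilon(g)
  \qquad\text{and}\qquad
  x_{t_sw}(g)=y_{t_sw}(g)+x_w(gs)
\end{equation}
for all $g\in G$, all $s\in S$ and all words $w$. Every nonempty word has the
form $t_sw$ in exactly one way. By recursion on the length of words, these
equations have exactly one solution $x$ for each $y$. Hence $\sigma$ is
bijective.

Let $N\subseteq G$ be finite, and choose $h=s_1\cdots s_n\notin N$ with all
$s_i\in S$. Let $y\in W^G$ take the value $1$ at $h$ and $0$ elsewhere, and
put $x=\sigma^{-1}(y)$. Then $\sigma(x)|_N=0$, whereas \eqref{eq:recursion}
gives
\[
  x_{t_{s_1}\cdots t_{s_n}}(1_G)=x_{t_{s_2}\cdots t_{s_n}}(s_1)
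  =\cdots=x_\varepsilon(h)=1.
\]
So $x(1_G)\neq0$, and $\sigma$ is not reversible by
Lemma~\ref{lem:criterion}.
\end{proof}

The passage to larger alphabets is the same as in \cite[Corollary~4.2]{CR}.

\begin{corollary}\label{cor:sufficient}
If $G$ is not locally finite and $\dim_\K V\geq|\K|^{\aleph_0}$, then some
bijective linear cellular automaton $V^G\to V^G$ is not reversible.
\end{corollary}

\begin{proof}
Since $\dim_\K V\geq\dim_\K W$, we may write $V=W\oplus Z$. Then
$\sigma\oplus\id$ is a bijective linear cellular automaton on
$V^G=W^G\oplus Z^G$. It agrees with $\sigma$ on $W^G$, so it also fails the
criterion of Lemma~\ref{lem:criterion}.
\end{proof}

Theorem~\ref{thm:necessary} and Corollary~\ref{cor:sufficient} together
prove Theorem~\ref{thm:main}.

\section*{Declaration on the use of artificial intelligence}

This paper, including its proofs, was written by an AI model.

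\begin{thebibliography}{9}

\bibitem{CR}
A.~Castillo-Ramirez,
\emph{A characterization of the reversibility of linear cellular automata},
arXiv:2608.20600 (2026).

\bibitem{CSC}
T.~Ceccherini-Silberstein and M.~Coornaert,
\emph{On the reversibility and the closed image property of linear cellular
automata}, Theoret. Comput. Sci. \textbf{412} (2011), 300--306;
arXiv:0910.0863.

\bibitem{CAG}
T.~Ceccherini-Silberstein and M.~Coornaert,
\emph{Cellular Automata and Groups}, 2nd ed., Springer Monographs in
Mathematics, Springer, Cham, 2024.

\bibitem{Gray}
B.~I. Gray,
\emph{Spaces of the same $n$-type, for all $n$},
Topology \textbf{5} (1966), 241--243.

\bibitem{Jacobson}
N.~Jacobson,
\emph{Lectures in Abstract Algebra II: Linear Algebra}, Graduate Texts in
Mathematics 31, Springer, New York, 1975.

\bibitem{YangRev}
J.~Yang,
\emph{A reversibility characterization of locally finite groups by cellular
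automata}, arXiv:2606.29958 (2026).

\bibitem{YangClosed}
J.~Yang,
\emph{Closed image characterizations of locally finite groups via cellular
automata}, arXiv:2606.22740 (2026).

\end{thebibliography}

\end{document}
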